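\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bou}{\underline{\mathrm{bo}}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{tab}[equation]{Table}

\title{The $2$-primary Hurewicz image of $\tmf$ via local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
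We give a new proof of the theorem of Behrens, Mahowald, and Quigley which describes the image of the stable stems in the $2$-primary homotopy of $\tmf$. No $v_2$-self map is used. We place the obstructions to lifting in a local cohomology of the fiber of the unit map, where duality reduces their vanishing to a hand calculation with a four cell comodule. Periodicity comes from a modified Adams spectral sequence for the sphere whose $E_2$-term contains $v_2^8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The unit of a ring spectrum $E$ induces a Hurewicz homomorphism $\pi_*^s\to\pi_*E$, whose image records the part of the stable stems visible to $E$. Ordinary homology sees only $\pi_0^s$. Real $K$-theory also sees two $8$-periodic families, which Adams \cite{Adams} produced by iterating a self map of the mod $2$ Moore spectrum. This paper concerns the next case,
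$$ h:\pi_*^s\to\pi_*\tmf, $$
at the prime $2$. Let $B=c_4\in\pi_8\tmf$ be the class of Adams filtration $4$ with modular form $c_4$, and let $M=\Delta^8\in\pi_{192}\tmf$.

\begin{thm}[Behrens--Mahowald--Quigley \cite{BMQ}]\label{thm:main}
The image of $h$ in $\pi_*\tmf_{(2)}$ is the subgroup generated by
\begin{enumerate}
\item the groups $\pi_n\tmf$ with $n\le3$,
\item the classes $c_4^i\eta$ and $c_4^i\eta^2$ with $i\ge0$,
\item the group $\Theta$ of $c_4$-power torsion classes in degrees $\not\equiv3\pmod{24}$.
\end{enumerate}
\end{thm}

The difficulty is to lift $\Theta$. The proof in \cite{BMQ}, which builds on work of Behrens, Hill, Hopkins, and Mahowald \cite{BHHM}, \cite{BHHM2}, constructs a $v_2^{32}$-self map of $M(8,v_1^8)$ and lifts generators to that complex one at a time. It rests on machine computations of $\Ext$ for tensor products of Brown--Gitler comodules, and on the elimination of possible differentials in stems which reach beyond $200$. We know of no other proof of the full theorem. Bruner and Rognes \cite{BR} proved it in degrees $\le101$ and obtained the upper bound in all degrees. Pham \cite{Pham} combined vanishing lines with periodicity to solve the analogous problem for the complex $A_1$.

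Our proof has three steps. Give a class in stem $n$ and Adams filtration $s$ the \emph{weight} $6s-n$, so that $v_2$ has weight zero.

First, we apply to Adams towers the functor $\Gamma$ of derived $(h_0,v_1,g)$-power torsion. By local duality, the $E_2$-term for $\Gamma\tmf$ is essentially $\Ext_{A(2)}$ turned upside down, and it lies in weights $\le16$. For the fiber of $S\to\tmf$ the bound improves to $9$, outside of low filtrations. We need only seven further vanishing statements, each valid for a whole congruence class of stems (Theorem~\ref{thm:vanishing}). Eight of the nineteen families which generate $\Theta$ lift for this reason alone.

Second, we change the Adams filtration of the sphere, keeping it multiplicative, so that $v_2^8$ appears in the $E_2$-term (Proposition~\ref{prop:R}). The change takes place in weights too low to affect the first step. The Leibniz rule now pushes the obstructions to multiplying by $\Delta^4$ or $\Delta^{8k}$ into the range where they vanish. This takes the place of the self map.

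Third, we lift seven classes in stems $\le45$ to $\Gamma$ (Proposition~\ref{prop:seeds}). The second step turns them into the other eleven families.

The computations which we quote are the Adams spectral sequence and the self-duality of $\tmf$ \cite{BR}, the Adams spectral sequence of the sphere through the $49$-stem \cite{Tangora}, \cite{Isaksen}, the values of $h$ on classes in stems $\le45$, and $v_1$-periodic results \cite{Adams}, \cite{Mahowald}, \cite{DM89}, \cite{Chang}. No result of \cite{BMQ}, \cite{BHHM}, or \cite{BHHM2} is used. We do not recover the self map of $M(8,v_1^8)$, which has other applications.

Several ideas are borrowed. Passing to $v_1$-torsion, working near the edge of the algebraic $\tmf$-resolution, and applying the Leibniz rule to $v_2^8$ all come from \cite{BHHM}, \cite{BHHM2}, \cite{BMQ}. The local duality we use is that of Greenlees \cite{Greenlees}, and its relation to Adams spectral sequences goes back to Mahowald and Rezk \cite{MR}. Lemma~\ref{lem:N} is a form of the existence of $v_2^8$ over $A(4)$, for which see Shick \cite{Shick}. Synthetic $v_1$-self maps are used in \cite{BHS}, and Carrick and Davies \cite{CD} use synthetic Adams periodicity to lift classes to Moore spectra. Section~\ref{sec:upper} follows the arguments of \cite{BR} and \cite{BMQ}.

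\subsection*{Conventions}
\begin{itemize}
\item Spectra are $2$-completed. This is harmless, since $\pi_n^s$ is finite for $n>0$.
\item Bidegrees are written (stem, filtration), also for $\Ext$ groups.
\item An element of $\pi_*\tmf$ is \emph{spherical} if it lies in the image of $h$.
\item We write $T=H_*\tmf=\FF_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots]$ \cite{Mathew} and $\br T=T/\FF_2$. The dual of a finite comodule $N$ is $DN$.
\end{itemize}

\subsection*{Outline of paper}
Section~\ref{sec:prelim} collects the facts about $\tmf$ and defines $\Gamma$. The three steps above occupy Sections~\ref{sec:resolution}, \ref{sec:R}, and~\ref{sec:low}. Section~\ref{sec:upper} bounds the image from above, and Section~\ref{sec:lift} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Synthetic spectra}
Let $\Sph$ and $\bt$ be the $\FF_2$-synthetic analogs of the completed sphere and of $\tmf$ \cite{Pstragowski}, \cite[Sec.~9, App.~A]{BHS}. They are $\tau$-complete $E_\infty$-rings, and we work with cellular $\Sph$-modules. The categorical suspension is $\Sigma^{1,-1}$. We have $\tau\in\pi_{0,-1}\Sph$ and $2=\tau\td2$, and inverting $\tau$ recovers ordinary spectra. Modules over $\Sph/\tau$ and $\bt/\tau$ form the stable categories of $A_*$-comodules and $A(2)_*$-comodules.

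Each $X$ has a $\tau$-Bockstein spectral sequence, compatible with products, with $E_2=\pi_{*,*}X/\tau$. A class survives to $E_{r+1}$ if and only if it lifts to $X/\tau^r$. Its $d_{r+1}$ is then computed by the connecting map
$$ \delta:\pi_{n,s}X/\tau^r\to\pi_{n-1,s+r+1}X, $$
whose image is the kernel of $\tau^r$. For $\Sph$ and $\bt$ this is the Adams spectral sequence. For $n>0$, the group $\pi_{n,s}\Sph$ is generated by elements $\tau^{f-s}\td a$, where $\td a$ lifts a permanent cycle $a$ of bidegree $(n,f)$ with $f\ge s$. If $a$ is hit by a $d_r$, we may take $\tau^{r-1}\td a=0$ \cite[Thm.~9.19]{BHS}. Tildes will denote such lifts, except that we write $g\in\pi_{20,4}\Sph$, $B\in\pi_{8,4}\bt$, and $M\in\pi_{192,32}\bt$ for the lifts of $\bar\kappa$, $B$, and $M$.

We say that $X$ \emph{has cells of weight $\le c$} if it is built by colimits and extensions from spheres $\Sph^{n,s}$ with $6s-n\le c$. If moreover $\pi_{*,*}Y$ vanishes in weights $>b$, then $\pi_{*,*}(X\otimes Y)$ vanishes in weights $>b+c$. The same applies with $5s-n$ in place of the weight. Let $I$ be the fiber of $\Sph\to\bt$. It has one cell $\Sph^{7,1}$, and its other cells are $\Sph^{n,1}$ with $n\ge11$. The \emph{$\tmf$-resolution} is the tower of cofiber sequences
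\begin{equation}\label{eq:tower}
I^{\otimes(k+1)}\to I^{\otimes k}\to\bt\otimes I^{\otimes k}.
\end{equation}
Modulo $\tau$, the last term is the $A(2)_*$-comodule $\br T^{\otimes k}$, shifted by $(-k,k)$.

\subsection*{The Adams spectral sequence of $\tmf$}
For an $A(2)_*$-comodule $N$ put $\HH(N)=\Ext_{A(2)_*}(\FF_2,N)$, and let $\HH=\HH(\FF_2)$. We use the names of \cite[Ch.~3, 5]{BR}. The algebra $\HH$ is finite over $\FF_2[h_0,w_1,g,w_2]$ and free over $\FF_2[w_2]$. Here $w_1$ detects $B$, the class $w_2=v_2^8$ has bidegree $(48,8)$, and $w_2^4$ detects $M$.

\begin{tab}\label{tab:H}
A basis of $\HH$ over $\FF_2[w_2]$ in weights $\le12$, with stems in parentheses.
\begin{center}
\begin{tabular}{c|l}
weight & classes\\ \hline
0 & $1$ (0)\\
3 & $h_2$ (3), $\beta$ (15)\\
4 & $g$ (20)\\
5 & $h_1$ (1), $\gamma$ (25)\\
6 & $h_0$ (0), $h_2^2$ (6), $\alpha$ (12), $h_2\beta$ (18), $\beta^2$ (30)\\
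7 & $e_0$ (17), $\beta g$ (35)\\
8 & $g^2$ (40)\\
9 & $h_0h_2$ (3), $h_0\beta$ (15), $h_1g$ (21), $\alpha\beta$ (27), $\gamma g$ (45)\\
10 & $h_1^2$ (2), $c_0$ (8), $d_0$ (14), $h_0g$ (20), $h_1\gamma$ (26), $\delta$ (32), $\alpha g$ (32), $\beta^2g$ (50)\\
11 & $e_0g$ (37), $\beta g^2$ (55)\\
12 & $h_0^2$ (0), $h_0\alpha$ (12), $h_0h_2\beta$ (18), $\alpha^2$ (24), $e_0\gamma$ (42), $g^3$ (60)\\ \hline
\end{tabular}
\end{center}
\end{tab}

We have $h_0h_2\alpha\ne0$, $h_2^2\beta=h_1g$, $h_2g=0$, and $h_0g^2=h_1g^2=0$. No monomial in $\alpha,\beta,\gamma,d_0,e_0,g$ vanishes. In $\HH[g^{-1}]$ there are relations
\begin{equation}\label{eq:units}
\beta\gamma=g^2,\qquad \alpha^4=g^2w_1.
\end{equation}
The class $w_2^4$ acts injectively on $E_\infty$, and
\begin{equation}\label{eq:diffs}
d_2(h_2\beta)=h_0h_2d_0,\qquad d_2(w_2)=\alpha\beta g,\qquad d_3(w_2^2)=\beta g^4.
\end{equation}
The last target is the only nonzero class of $\HH$ in its bidegree.

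\subsection*{The self-dual torsion}
The following is contained in \cite[Ch.~9, 10]{BR}; see also \cite{BGR}. We write $\Gamma_{(2,B)}\tmf=\Sigma^{-2}\tmf/(2^\infty,B^\infty)$.

\begin{thm}[Bruner--Rognes]\label{thm:BR}\mbox{}
\begin{enumerate}
\item $\Theta=\Theta_{<192}\otimes\ZZ[M]$, and $\Theta$ is the image of $\pi_*\Gamma_{(2,B)}\tmf\to\pi_*\tmf$.
\item There is a homomorphism $\lambda:\pi_{170}\Gamma_{(2,B)}\tmf\to\QQ/\ZZ$ which gives perfect pairings $\Theta_n\times\Theta_{170-n}\to\QQ/\ZZ$ for $0\le n\le170$, by the rule $(y,z)\mapsto\lambda(xz)$, where $x$ is any lift of $y$.
\item Under multiplication by $\eta,\nu,\kappa,\bar\kappa$, the group $\Theta_{<192}$ is generated in degrees
\begin{gather*}
8,14,20,32,39,45;\qquad 104,110,117,128,135;\\
6,54,102,150,65,161,116,70.
\end{gather*}
\item For $n<192$ the group $\Theta_n$ is cyclic, except that $\Theta_{65}\cong\Theta_{105}\cong(\ZZ/2)^2$. The subgroup $\bar\kappa\Theta_{45}\subset\Theta_{65}$ has order $2$.
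\end{enumerate}
\end{thm}

Let $z_m$ be the element of order $2$ in a nonzero cyclic $\Theta_m$, and let $z_{105}$ be the nonzero element of $\Theta_{105}$ killed by $\bar\kappa$. By \cite[Ch.~9]{BR} these are detected as follows.

\begin{tab}\label{tab:z}
Classes detecting $z_m$. Here $0\le i\le3$. For the five values of $m$ in the lower half, $z_{m+96}$ is detected by $w_2^2$ times the class shown.
\begin{center}
\begin{tabular}{c|ccccc}\hline
$m$ & $20+48i$ & $9$ & $105$ & $54$ & $100$\\
class & $h_0^2gw_2^i$ & $h_1c_0$ & $h_1c_0w_2^2$ & $d_0g^2$ & $g^5$\\
filtration & $6+8i$ & $4$ & $20$ & $12$ & $20$\\ \hline
$m$ & $66$ & $60$ & $53$ & $42$ & $35$\\
class & $\alpha d_0g^2$ & $\alpha g^2w_1$ & $\gamma gw_1$ & $d_0gw_1$ & $\alpha\beta w_1$\\
filtration & $15$ & $15$ & $13$ & $12$ & $10$\\ \hline
\end{tabular}
\end{center}
\end{tab}

\subsection*{Torsion functors}
For $1\le j\le4$ define $F_j$ by the cofiber sequence
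$$ \Sph^{-1,1-j}\xrightarrow{\iota}F_j\xrightarrow{p}\Sph\xrightarrow{\td2^j}\Sph^{0,-j}. $$
There are maps $\rho:F_j\to F_4$ with $p\rho=p$ and $\rho\iota=\iota\td2^{4-j}$. The following self maps are the usual ones (compare \cite{BHS}).

\begin{lem}
There are maps $v:\Sigma^{8,4}F_j\to F_j$ which induce $B$ on $\bt\otimes F_j$ and satisfy $v\rho=\rho v$.
\end{lem}

\begin{proof}
The boundary of $B$ in $\pi_{7,5}I\cong\pi_{0,4}\Sph$ is divisible by $\td2^4$. The map $\td2^4$ on $F_j$ vanishes on the bottom cell, so it comes from $\pi_{0,4}F_j=0$. Hence $v$ exists. The difference $v\rho-\rho v$ comes from $[\Sigma^{8,4}F_j,F_4\otimes I]=[\Sigma^{1,3}F_j,F_4]$. This is zero because $\pi_{1,3}F_4=\pi_{0,4-j}F_4=0$.
\end{proof}

Let $C\to\Sph$ be the colocalization with respect to the bigraded shifts of the compact objects $F_j/v$. The colocalization of any $X$ is $C\otimes X$ \cite{Miller}. Define $\Gamma$ to be the fiber of $C\to C[g^{-1}]$, and put $\Gamma X=\Gamma\otimes X$. On $\bt$-modules, $C$ and $\Gamma$ give local cohomology at $(\td2,B)$ and at $(\td2,B,g)$. Since $\bar\kappa$ is nilpotent, $\tau^{-1}\Gamma\bt=\Gamma_{(2,B)}\tmf$.

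\begin{lem}\label{lem:lines}
We have $\pi_{n,s}C=0$ for $5s-n\gg0$, and $\pi_{n,s}\Gamma=0$ for $6s-n\gg0$.
\end{lem}

\begin{proof}
The $E_2$-term of $\bt\otimes F_j/v$ is finite over $\FF_2[g,w_2]$, and that of $\bt\otimes F_j/(v,g)$ is finite over $\FF_2[w_2]$. By $\tau$-completeness these objects have vanishing lines of slopes $1/5$ and $1/6$. The cells of $I$ have $5s-n<0$ and $6s-n<0$, and the connectivity of $I^{\otimes k}$ tends to infinity. Thus \eqref{eq:tower} gives the same lines for $F_j/v$ and $F_j/(v,g)$.

Since $v$ increases $5s-n$, it follows that $v^{-1}F_1\otimes F_j/v=0$, and hence $v^{-1}F_1\otimes C=0$. Also $C[\td2^{-1}]=0$. A nonzero class of $\pi_{*,*}C$ therefore has a nonzero $\td2$-power multiple which lifts to $F_1\otimes C$. The lift has a nonzero $v$-power multiple which lifts to the fiber of $v$ on $F_1\otimes C$, and this fiber is a shift of $F_1/v$. Neither multiplication decreases $5s-n$, which proves the first claim. For the second, argue in the same way with $6s-n$, using $g$ in a third step.
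\end{proof}

In particular, suppose the weights of the cells of $X$ are bounded above. Then permanent cycles lift to $\pi_{*,*}\Gamma X$, and
\begin{equation}\label{eq:modtau}
\pi_{n,s'}\Gamma X/\tau=0\text{ for all }s'\ge s\quad\Longrightarrow\quad\pi_{n,s}\Gamma X=0.
\end{equation}

\section{Analysis of the torsion $\tmf$-resolution}\label{sec:resolution}

In this section we show that $\pi_{*,*}\Gamma I$ vanishes in the bidegrees where our obstructions will lie.

\subsection*{Local duality}
We regard $A(2)_*$-comodules as $\bt/\tau$-modules, so that $\Gamma N$ is the local cohomology of $N$ at $(h_0,w_1,g)$.

\begin{lem}\label{lem:duality}
Let $N$ be a finite $A(2)_*$-comodule.
\begin{enumerate}
\item There is an $\HH$-linear duality between $\pi_{n,s}\Gamma N[w_2^{-1}]$ and $\HH(DN)[w_2^{-1}]_{26-n,7-s}$. It pairs weight $b$ with weight $16-b$.
\item The map $\pi_{n,s}\Gamma N\to\pi_{n,s}\Gamma N[w_2^{-1}]$ is injective for $s\ge1$. This also holds for infinite $N$.
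\item For $N=\FF_2$ this map is always injective, and it is bijective for $n\ge-21$. The nonzero classes of $\pi_{*,*}\Gamma\FF_2$ of weight $\ge14$ are $w_2^i\omega$ for $i\ge0$, where $\omega$ has bidegree $(26,7)$ and weight $16$.
\end{enumerate}
\end{lem}

\begin{proof}
The fiber of $\Gamma N\to\Gamma N[w_2^{-1}]$ is the local cohomology $\Gamma_{\mathfrak m}N$ at $\mathfrak m=(h_0,w_1,g,w_2)$. Free $A(2)$-modules are $\mathfrak m$-torsion. Conversely, the Koszul object on these four classes has finite dimensional $\Ext$, so it is a finite complex of free modules. Thus, as in \cite{Greenlees}, $\Gamma_{\mathfrak m}N$ is a projective resolution of $N$. Since $A(2)$ is a Frobenius algebra of top degree $23$,
$$ \pi_{n,s}\Gamma_{\mathfrak m}N\cong\big(\HH(DN)_{-23-n,-s}\big)^*. $$
This vanishes for $s\ge1$, which gives (2), by passage to colimits when $N$ is infinite.

In a fixed weight, $\pi_{n,s}\Gamma N=0$ for $n\ll0$. Indeed, $\HH(N)$ has a finite free resolution over $\FF_2[h_0,w_1,g,w_2]$. The local cohomology of this ring has basis $h_0^{-a}w_1^{-b}g^{-c}w_2^i$ with $a,b,c>0$ and $i\ge0$, and each weight allows only finitely many $(a,b,c)$. So in each weight the connecting map
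$$ \pi_{n,s}\Gamma N[w_2^{-1}]\to\big(\HH(DN)_{-22-n,-1-s}\big)^* $$
is bijective for $n\ll0$. By $w_2$-linearity this proves (1), and identifies the connecting map with the dual of $\HH(DN)\to\HH(DN)[w_2^{-1}]$. For $N=\FF_2$ that map is injective. Hence $\pi_{n,s}\Gamma\FF_2$ is dual to $(\HH[w_2^{-1}]/\HH)_{-22-n,-1-s}$, and (3) follows from Table~\ref{tab:H}.
\end{proof}

\begin{cor}\label{cor:16}
If $X$ has cells of weight $\le c$, then $\pi_{*,*}\Gamma X$ vanishes in weights $>16+c$.
\end{cor}

\begin{proof}
It suffices to treat $X=\Sph$. By Lemma~\ref{lem:duality}(3) and \eqref{eq:modtau}, $\Gamma\bt$ vanishes in weights $>16$, and hence so does each $\Gamma\bt\otimes I^{\otimes k}$. In a given bidegree, $\Gamma I^{\otimes k}$ vanishes for large $k$ by Lemma~\ref{lem:lines}. Now use \eqref{eq:tower}.
\end{proof}

\begin{lem}\label{lem:Q2}
Let $N$ be a bounded below comodule of finite type whose $Q_2$-homology lies in degrees $\ge d$. Then $\pi_{*,*}\Gamma N[w_2^{-1}]$ vanishes in weights $>16-d$.
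\end{lem}

\begin{proof}
Large skeleta of $N$ satisfy the same hypothesis, so we may assume $N$ is finite. We must show that $\HH(DN)[w_2^{-1}]$ lies in weights $\ge d$. Use the Cartan--Eilenberg spectral sequence of the central subalgebra $E[Q_2]\subset A(2)$, in which $w_2$ acts as $v_2^8$. The groups $v_2^{-1}\Ext_{E[Q_2]}(DN)=H(DN;Q_2)[v_2^{\pm1}]$ lie in weights $\ge d$. The May generators $h_0,h_1,h_2,h_{2,0},h_{2,1}$ of the quotient algebra have positive weight. So only finitely many Cartan--Eilenberg filtrations contribute to each weight, we may invert $w_2$ in the spectral sequence, and the claim follows.
\end{proof}

\subsection*{The first Brown--Gitler comodule}
Let $\Sigma^8\bou_1\subset\br T$ be the span of $\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4$, and put $L=D\bou_1$. It has cells in degrees $0,-4,-6,-7$, each attached to the next, by $h_2$, $h_1$, and $h_0$ in turn. We write $x[d]$ for $x\in\HH$ on the cell of degree $-d$. This lowers the stem of $x$ by $d$ and raises its weight by $d$.

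\begin{lem}\label{lem:L}
The group $\HH(L)[w_2^{-1}]$ vanishes in weights $\le5$, and for each pair (stem mod $48$, weight) in the following table.
\begin{center}
\begin{tabular}{c|l||c|l}\hline
$(2,10)$ & $h_1^2[0],\ \beta^2g[0],\ h_2^2[4]$ & $(19,11)$ & $\gamma[6]$\\
$(9,9)$ & $\beta[6]$ & $(20,10)$ & $h_0g[0]$\\
$(12,6)$ & $\alpha[0]$ & $(21,9)$ & $h_1g[0],\ \gamma[4]$\\
$(12,12)$ & $h_0\alpha[0],\ g^3[0],\ h_2\beta[6]$ & $(23,7)$ & none\\
$(14,10)$ & $d_0[0],\ h_2\beta[4],\ g[6]$ & $(27,9)$ & $\alpha\beta[0]$\\
$(17,7)$ & $e_0[0]$ & $(28,8)$ & none\\ \hline
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
Use the spectral sequence of the cell filtration, suppressing powers of $w_2$. Beside each pair we have listed the classes supplied by Table~\ref{tab:H}. In weights $\le5$ the classes are $1[4]$ and $x[0]$ for $x=1,h_2,\beta,g,h_1,\gamma$.

The primary attaching maps give nonzero differentials on $\beta[6]$, $g[6]$, $h_2\beta[6]$, on $1[4]$, $\gamma[4]$, and on $h_2[0]$, $\beta[0]$, $h_0\alpha[0]$. In particular $h_2^2[4]$ and $h_2\beta[4]$ are hit.

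For the rest we use five standard Massey products, all without indeterminacy:
\begin{gather*}
\bra{h_1,h_2,h_1}=h_2^2,\qquad\bra{h_0,\gamma,h_0}=h_1\gamma,\\
\bra{g,h_2,h_1}=\gamma,\qquad\bra{g,h_2^2,h_0}=\alpha\beta,\qquad\bra{h_1,h_2^2,h_0}=c_0.
\end{gather*}
The first two are cases of $h_{i+1}x\in\bra{h_i,x,h_i}$. The others come from the May differentials $b_{3,0}^2\mapsto h_2g$ and $h_0(1)\mapsto h_0h_2^2$. Let $L'$ consist of the three lower cells, and let $\partial:\HH\to\HH(L')$ be the $\HH$-linear connecting map. Then $\partial h_1$ and $\partial g$ are detected by $h_2^2[6]$ and $\gamma[6]$. In particular $\gamma[6]$ is hit.

After inverting $g$ we have $h_1=0$, so nothing within $L'$ hits the cell of degree $-6$. Also $\gamma$ is a unit, by \eqref{eq:units}. Hence $\partial x\ne0$ whenever $x$ is not $g$-power torsion. This disposes of all remaining linear combinations on the top cell except $h_1^2$, $h_1g$, and $h_0g$. By the Massey products, $\partial$ sends these to
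$$ c_0[7],\qquad\alpha\beta[7],\qquad h_1\gamma[7]. $$
None of the three coefficients is divisible by $h_0$. The only other possible sources within $L'$ are $h_2^2[4]$, which is a permanent cycle, and $\gamma[4]$, which supports a shorter differential. So all three values of $\partial$ are nonzero.
\end{proof}

\subsection*{The vanishing theorem}
Call a bidegree $(n,s)$ of weight $b$ \emph{good} if $s+b\ge14$, and either $b\ge10$ or $(n\bmod48,\,b)$ is one of
$$ (5,7),\quad(16,8),\quad(13,5),\quad(19,5),\quad(31,5),\quad(21,3),\quad(21,9). $$
If $(n,s)$ is good, then so are $(n,s+1)$ and $(n+48,s+8)$.

\begin{thm}\label{thm:vanishing}
If $(n,s)$ is good, then $\pi_{n,s}\Gamma I=0$.
\end{thm}

\begin{proof}
By \eqref{eq:tower}, \eqref{eq:modtau}, and Corollary~\ref{cor:16}, it suffices to show that
$$ G_k=\pi_{n+k,s-k}\Gamma(\br T^{\otimes k}) $$
vanishes for all good $(n,s)$ and all $k\ge1$. This group lies in weight $b-7k$.

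Suppose $k\ge s$, so that $b+k\ge14$. The bottom cell of $\br T^{\otimes k}$, in degree $8k$, contributes classes of $\pi_{*,*}\Gamma\FF_2$ of weight $b+k$ and filtration $s-k\le0$. The other cells contribute classes of weight at least $b+k+4$. Lemma~\ref{lem:duality}(3) excludes both.

Suppose $k<s$. By Lemma~\ref{lem:duality}(2) we may invert $w_2$. Since $Q_2\zeta_{i+3}=\zeta_i^8$,
$$ H(T;Q_2)=\FF_2[\zeta_2^4,\zeta_3^2,\zeta_4^2,\dots]/(\zeta_2^8,\zeta_3^8,\dots). $$
Its only classes of positive degree below $24$ are $\zeta_2^4$ and $\zeta_3^2$, and these span the $Q_2$-homology of $\Sigma^8\bou_1$. As $b\ge3$, Lemma~\ref{lem:Q2} lets us replace $\br T$ by $\Sigma^8\bou_1$. It also gives $G_k=0$ when $b>16-5k$. This covers $k\ge3$, and $k=2$ with $b\ge7$. In the cases that remain, Lemma~\ref{lem:duality}(1) reduces us to the vanishing of $\HH(L^{\otimes k})[w_2^{-1}]$ in stem $26+7k-n$ and weight $16-k-b$.

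For $k=1$ and $b\ge10$ this weight is at most $5$. The seven exceptional pairs become
$$ (28,8),\quad(17,7),\quad(20,10),\quad(14,10),\quad(2,10),\quad(12,12),\quad(12,6), $$
so Lemma~\ref{lem:L} applies.

For $k=2$ the four pairs with $b\le5$ become $(27,9)$, $(21,9)$, $(9,9)$, and $(19,11)$. Filter one factor of $L$ by its cells. The resulting groups are those of $\HH(L)[w_2^{-1}]$ at these same four pairs, at $(23,7)$, and in weights $\le5$. Lemma~\ref{lem:L} applies again.
\end{proof}

\section{The class $v_2^8$ on a modified sphere}\label{sec:R}

The class $w_2$ does not lift to $\Ext_{A_*}(\FF_2)$. We now show that the failure is caused by cells of very low weight, and that it can be repaired without changing the underlying spectrum.

\subsection*{Construction}
Let $N\subset T$ be the $A_*$-subcomodule spanned by $1$, $\zeta_1^{32}$, and $\zeta_2^{16}$.

\begin{lem}\label{lem:N}
The class $w_2\in\HH=\Ext_{A_*}(T)$ lifts to $\Ext_{A_*}(N)$.
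\end{lem}

\begin{proof}
The groups $\Ext_{A_*}(\FF_2)$ vanish in bidegrees $(15,9)$ and $(47,9)$ \cite{Tangora}. Hence $h_0^8$ on the $48$-cell lifts to $\Ext_{A_*}(N)$. Its image in $\Ext_{A_*}(T)$ is nonzero even after restriction to $A(0)$, since $N$ injects into $H(T;Q_0)=\FF_2[\zeta_1^8,\zeta_2^4]$. The only nonzero class of $\HH_{48,8}$ is $w_2$.
\end{proof}

\begin{prop}\label{prop:R}
There are maps of $E_\infty$-rings $\Sph\to R\to\bt$ such that
\begin{enumerate}
\item $\tau^{-1}\Sph\to\tau^{-1}R$ is an equivalence,
\item $R/\Sph$ has cells of weight $\le-19$, which also satisfy $5s-n\le-21$,
\item $w_2$ lifts to a class $m_1\in\pi_{48,8}R/\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $\br N=N/\FF_2$ as an $\Sph/\tau$-module, and let $W$ be the underlying synthetic spectrum of $\Sigma^{-1,2}\br N$. Then $\tau^{-1}W=0$, and the cells of $W$ have bidegrees $(31,2)$, $(32,0)$, $(47,2)$, $(48,0)$.

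The forgetful functor from $\Sph/\tau$-modules has right adjoint $X\mapsto\Sigma^{-1,2}X/\tau$. So the inclusion $\br N\to\br T=(\bt/\Sph)/\tau$ is adjoint to a map $f:W\to\bt/\Sph$, and factors through $f/\tau$. Pull back $\bt\to\bt/\Sph$ along $f$. This gives a cofiber sequence $\Sph\to V\to W$ and a map $V\to\bt$ under $\Sph$. By Lemma~\ref{lem:N}, the image of $w_2$ in $(\bt/\Sph)/\tau$ lifts to $W/\tau$. Hence $w_2$ lifts to $V/\tau$.

Let $R$ be the free $E_\infty$-ring on $V$ with $\Sph\to V$ identified with the unit. It maps to $\bt$, and (3) holds. The word length filtration of $R/\Sph$ has quotients $(W^{\otimes j})_{h\Sigma_j}$ for $j\ge1$, which gives (1) and (2).
\end{proof}

By (1), every element of $\pi_{n,s}\Gamma R$ maps to a spherical element of $\pi_n\tmf$. Let $I_R$ be the fiber of $R\to\bt$. There is a cofiber sequence
\begin{equation}\label{eq:IR}
I\to I_R\to R/\Sph.
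\end{equation}

\begin{lem}\label{lem:leibniz}
The class $m_1^2$ lifts to some $m_2\in\pi_{96,16}R/\tau^2$. For every $k$, the reduction of $M^k$ modulo $\tau^3$ lifts to $R/\tau^3$.
\end{lem}

\begin{proof}
The spectral sequence of $R$ consists of commutative $\FF_2$-algebras. Thus $m_1^2$ survives to $E_3$ and $m_1^{4k}$ survives to $E_4$. By Table~\ref{tab:H}, the only classes of $\HH$ in stem $192k$ and filtrations $32k$ through $32k+2$ are $h_0^iw_2^{4k}$. So $\pi_{192k,32k}\bt/\tau^3$ is cyclic on $M^k$, and a lift of $m_1^{4k}$ maps to a generator.
\end{proof}

\subsection*{Lifting criteria}

\begin{prop}\label{prop:criterion}
Let $x\in\pi_{n,s}\Gamma\bt$ and $r\ge0$. Suppose that $(n-1,s+r+1)$ is good, and that the reduction of $x$ modulo $\tau^r$ lifts to $\Gamma R/\tau^r$. (The second condition is empty if $r=0$.) Then $x$ lifts to $\Gamma R$.
\end{prop}

\begin{proof}
The obstruction in $\pi_{n-1,s+1}\Gamma I_R$ vanishes modulo $\tau^r$, so it is $\tau^r$ times an element of $\pi_{n-1,s+r+1}\Gamma I_R$. By Corollary~\ref{cor:16}, $\Gamma(R/\Sph)$ vanishes in weights $>-3$. Hence this group is zero by \eqref{eq:IR} and Theorem~\ref{thm:vanishing}.
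\end{proof}

\begin{cor}\label{cor:periodic}
Let $x\in\pi_{n,s}\Gamma R$ with $s\ge0$, and let $y$ be its image in $\pi_n\tmf$. If $x$ has weight $\ge-15$, or if $(n,s)=(20,0)$, then $M^ky$ is spherical for all $k\ge0$.
\end{cor}

\begin{proof}
For $k\ge1$ apply Proposition~\ref{prop:criterion} to $M^kx$ with $r=3$, using Lemma~\ref{lem:leibniz}. The relevant weight exceeds that of $x$ by $25$. It is at least $10$ in the first case, and the second case gives the pair $(19,5)$.
\end{proof}

The differentials on $m_1$ and $m_2$ also tell us how to pass from $C$ to $\Gamma$.

\begin{lem}\label{lem:CtoGamma}
Let $x\in\pi_{n,s}C$, and suppose that the image of $gx$ in $\pi_{*,*}\Sph$ is divisible by $\tau^2$. Then the image of $\tau x$ in $C\otimes R$ lifts to $\Gamma R$.
\end{lem}

\begin{proof}
Put $\theta_1=\delta m_1$ and $\theta_2=\delta m_2$ in $\pi_{*,*}R$, so that $\tau\theta_1=0$ and $\tau^2\theta_2=0$. By \eqref{eq:diffs} their images in $\HH$ are $\alpha\beta g$ and $\beta g^4$. Since $\bar\kappa$ is nilpotent, a $\bt[g^{-1}]$-module which vanishes modulo $\tau$ is zero. Together with \eqref{eq:units} and $h_0g^2=0$, this shows that every $\bt[g^{-1}]$-module $U$ satisfies
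\begin{equation}\label{eq:U}
U/\theta_2=0\qquad\text{and}\qquad C\otimes U/\theta_1\simeq U/\theta_1.
\end{equation}
Let $I_R^k$ be the $k$th tensor power of $I_R$ over $R$, and now put $U=(R/I_R^k)[g^{-1}]$. This $R$-module is a finite extension of $\bt[g^{-1}]$-modules, so it also satisfies \eqref{eq:U}. Let $U'$ be the cofiber of $C\otimes U\to U$. Then $\theta_2$ acts invertibly on $U$ and $\theta_1$ acts invertibly on $U'$. Therefore
$$ \tau^2\pi_{*,*}U=0\qquad\text{and}\qquad\tau\pi_{*,*}U'=0. $$
By the first equation, $x$ maps to zero in $U$, so its image in $C\otimes U$ comes from $U'$. By the second, $\tau x$ maps to zero in $C\otimes U$.

By \eqref{eq:IR} and the bar construction, the cells of $I_R^k$ satisfy $5s-n\le-2k$. Multiplication by $g$ preserves $5s-n$. So for large $k$, Lemma~\ref{lem:lines} shows that $C[g^{-1}]\otimes R\to C\otimes U$ is injective on $\pi_{n,s-1}$. Thus $\tau x$ vanishes in $C[g^{-1}]\otimes R$, as required.
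\end{proof}

\section{Lifting the low dimensional generators}\label{sec:low}

The goal of this section is the following.

\begin{prop}\label{prop:seeds}
For each column of the table there is a class $x_n\in\pi_{n,s}\Gamma R$ whose image generates $\Theta_n$.
\begin{center}
\begin{tabular}{c|rrrrrrr}
$n$ & $8$ & $14$ & $20$ & $21$ & $32$ & $39$ & $45$\\ \hline
$s$ & $0$ & $0$ & $0$ & $2$ & $3$ & $5$ & $5$\\
weight & $-8$ & $-14$ & $-20$ & $-9$ & $-14$ & $-9$ & $-15$
\end{tabular}
\end{center}
\end{prop}

\subsection*{Input from the Adams chart}
Call a class \emph{$K(1)$-trivial} if it vanishes after inverting $\tau$ and localizing at $K(1)$. Let $K_{n,s}\subset\pi_{n,s}\Sph$ be the subgroup of such classes. The image of $J$ and the $\mu$-family \cite{DM89} show that $\pi_{n,s}\Sph\to\pi_nL_{K(1)}S$ is onto for $(n,s)$ equal to
\begin{equation}\label{eq:onto}
\begin{gathered}
(9,4),\ (15,4),\ (18,10),\ (19,9),\ (25,8),\ (31,8),\\
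(32,7),\ (33,7),\ (39,10),\ (40,9),\ (49,11),
\end{gathered}
\end{equation}
and hence also for smaller $s$. The target is zero for $n\equiv4,5,6\pmod8$.

The Adams chart \cite{Isaksen} gives
\begin{equation}\label{eq:Kzero}
K_{8,5}=K_{14,7}=K_{18,6}=K_{20,7}=K_{32,8}=K_{35,13}=K_{39,10}=K_{45,10}=0,
\end{equation}
together with the following table.

\begin{tab}\label{tab:K}
The permanent cycles which can contribute nonzero generators $\tau^{f-s}\td a$ to $K_{n,s}$. Here $0\le i\le2$. The differential which hits a class is shown where it matters.
\begin{center}
\begin{tabular}{c|l|l}
group & cycles (filtration) & consequence\\ \hline
$K_{14,5}$ & $h_0d_0$, $h_0^2d_0$ (5, 6; $d_3$) & killed by $\tau^2$\\
$K_{24,10}$ & $h_1^2Pd_0$ (10; $d_2$) & killed by $\tau$\\
$K_{25,11}$ & $h_0^3Pe_0$ (11) & killed by $\td2$\\
$K_{30,11}$ & $h_0^5\Delta h_2^2$ (11; $d_3$), $h_0^iP^2d_0$ ($12+i$; $d_4$) & killed by $\tau^2$\\
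$K_{31,11}$ & $h_1P^2d_0$ (13) & killed by $\td2$\\
$K_{34,10}$ & $h_0^2d_0g$ (10) & of order $2$\\
$K_{36,12}$ & $h_0^iPd_0^2$ ($12+i$; $d_4$ or $d_2$) & killed by $\tau^3$\\
$K_{37,11}$ & $h_1Pd_0^2$ (13) & killed by $\td2$\\
$K_{48,14}$ & $P\Delta h_1^2d_0$ (14; $d_3$) & killed by $\tau^2$\\
$K_{49,13}$ & one class in each of filtrations 14 and 15 & killed by $\td2^2$\\ \hline
\end{tabular}
\end{center}
\end{tab}

The classes $\epsilon,\kappa,\bar\kappa,q,u,w$ are detected by $c_0$, $d_0$, $g$, $\Delta h_1h_3$, $\Delta h_1d_0$, $\Delta h_1g$. They map to generators of $\Theta_n$ for $n=8,14,20,32,39,45$ \cite[Ch.~11]{BR}. Using \eqref{eq:onto}, we choose $\td q\in\pi_{32,6}\Sph$ and $\td u\in\pi_{39,9}\Sph$ to be $K(1)$-trivial. In place of $\epsilon$ we use the $K(1)$-trivial class $\bar\nu=\td\eta\td\sigma+\tau\td\epsilon\in\pi_{8,2}\Sph$, which has the same image in $\pi_8\tmf$.

\subsection*{Lifts to $C$}

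\begin{lem}\label{lem:six}
The classes $\tau\bar\nu$, $\tau^3\td\kappa$, $\tau^3g$, $\tau^2\td q$, $\tau^3\td u$, and $\tau^3\td w$ lift to $C$.
\end{lem}

\begin{proof}
Write each as $\tau^ay$ with $y\in K_{n,s}$, and choose $j$, as follows.
\begin{center}
\begin{tabular}{c|cccccc}
$y$ & $\bar\nu$ & $\tau^2\td\kappa$ & $g$ & $\td q$ & $\td u$ & $\td w$\\ \hline
$(n,s)$ & $(8,2)$ & $(14,2)$ & $(20,4)$ & $(32,6)$ & $(39,9)$ & $(45,9)$\\
$a$ & 1 & 1 & 3 & 2 & 3 & 3\\
$j$ & 3 & 3 & 3 & 2 & 1 & 1
\end{tabular}
\end{center}
By \eqref{eq:Kzero} we have $\td2^jy=0$, so $y=p\bar y$ for some $\bar y\in\pi_{n,s}F_j$. By \eqref{eq:onto} we can add an element of $\iota\pi_{n+1,s+j-1}\Sph$ to make $\bar y$ $K(1)$-trivial. It suffices to show that $\tau^a\bar y$ or $\tau^a\rho\bar y$ is killed by a power of $v$, since the map from the fiber of that power to $\Sph$ factors through $C$.

For $\td u$ and $\td w$ we use Chang's theorem \cite{Chang}, which sharpens \cite[Prop.~15.8]{BHS}. It implies that for $n\ge25$ and $s\ge n/5+5$, every $K(1)$-trivial element of $\pi_{n,s}\Sph/\td2$ is killed by $\tau^3$. As $F_1$ is a shift of $\Sph/\td2$, this applies to $v^k\bar y$ for large $k$.

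In the other four cases we claim that $\tau^apv^2\bar y=0$. The element $pv^2\bar y$ lies in $K_{n+16,s+8}$, so Table~\ref{tab:K} proves the claim unless $n=14$. In that case $\td2^3\td\kappa=0$, so we may take $\bar y$ to be congruent modulo $\tau$ to $\iota e$, with $e\in\pi_{15,4}\Sph$. Since $pv^2\iota\in\pi_{15,6}\Sph$, the reduction of $pv^2\bar y$ is a multiple of $h_0^3h_4\cdot h_0^5h_4=0$. Thus $pv^2\bar y\in\tau K_{30,11}$, and the table again proves the claim.

It follows that $\tau^av^2\bar y=\iota e'$ with $e'\in\pi_{n+17,s+7+j-a}\Sph$. The $K(1)$-localization of $e'$ is divisible by $2^j$. By \eqref{eq:onto} we can subtract a multiple of $\td2^j$, and so assume that $e'$ lies in $K_{25,11}$, $K_{31,11}$, $K_{37,11}$, or $K_{49,13}$, respectively. Then $\tau^av^2\rho\bar y=\iota(\td2^{4-j}e')=0$ by Table~\ref{tab:K}.
\end{proof}

We need $\eta\bar\kappa$ in one filtration higher than multiplication by $\td\eta$ would give.

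\begin{lem}\label{lem:21}
Some element of $\pi_{21,3}C$ maps to $\eta\bar\kappa\in\pi_{21}\tmf$.
\end{lem}

\begin{proof}
Let $F$ be the fiber of $v^2:F_4\to\Sigma^{-16,-8}F_4$. The preceding proof gives a lift $\xi\in\pi_{14,1}F$ of $\tau^3\td\kappa$ whose image in $F_4$ is $K(1)$-trivial. We will show that $\td2\td\nu\xi=0$, using the exact sequence
$$ \pi_{18,2}F_4\xrightarrow{v^2}\pi_{34,10}F_4\to\pi_{17,3}F\to\pi_{17,3}F_4. $$
We have $K_{18,6}=K_{35,13}=0$, and $16$ kills $\pi_{18}L_{K(1)}S$ and $\pi_{35}L_{K(1)}S$. So $p$ is injective on the $K(1)$-trivial elements of $\pi_{17,3}F_4$ and of $\pi_{34,10}F_4$. Since $\tau^2\td2\td\kappa=0$, the image of $\td2\td\nu\xi$ in $\pi_{17,3}F_4$ is therefore zero.

It remains to show that $v^2$ is onto. It is a $K(1)$-equivalence, and by \eqref{eq:onto} the multiples of $\tau$ in $\pi_{18,2}F_4$ surject onto the $K(1)$-local homotopy group. In view of the entry for $K_{34,10}$, it is enough to find $e\in\pi_{18,2}F_4$ with $pv^2e\equiv h_0^2d_0g$ modulo $\tau$. Let $e$ be a lift along $p$ of a class detected by $h_2h_4$, which exists because $K_{18,6}=0$. Since $\Ext_{A_*}(\FF_2)$ vanishes in bidegree $(19,5)$, the reduction of $e$ is $h_4\bar h_2$, where $\bar h_2$ lifts $h_2$ to $F_4/\tau$. The class $pv^2\bar h_2$ maps to $w_1^2h_2\ne0$ in $\HH$, so it is $P^2h_2$. Finally
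$$ h_4\cdot P^2h_2=h_2^2d_0^2=h_0^2d_0g, $$
by the May differential $d_4(b_{3,0}^2)=h_2g+Ph_4$ and the relations $Pg=d_0^2$ and $h_2^2d_0=h_0^2g$ \cite{Tangora}.

Thus $\bra{\xi,\td2\td\nu,\td\nu}\subset\pi_{21,3}F$ is defined. It maps into $\bra{\kappa,2\nu,\nu}\subset\pi_{21}\tmf$, which has no indeterminacy. By Moss's theorem and \eqref{eq:diffs}, this bracket is detected by $h_2\cdot h_2\beta=h_1g$, so it is $\eta\bar\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seeds}]
The images in $\pi_{*,*}\Sph$ of the seven classes just constructed lie in the ideal $(\tau^2,\td\sigma)$. For the last one this holds because $h_3^3$ is the only class of $\Ext_{A_*}(\FF_2)$ in stem $21$ and filtration $3$ or $4$. Moreover $g\td\sigma$ is divisible by $\tau^2$, since there are no classes in stem $27$ and filtration $5$ or $6$. Now apply Lemma~\ref{lem:CtoGamma}.
\end{proof}

\section{Elements outside the Hurewicz image}\label{sec:upper}

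\begin{prop}\label{prop:upper}
The image of $h$ is contained in the subgroup of Theorem~\ref{thm:main}. The two are equal if $\Theta$ is spherical.
\end{prop}

\begin{proof}
The map $h$ is onto in degrees $\le3$. The Tate curve gives a ring map $\tmf\to\KO[[\mathsf q]]$. Its kernel on homotopy is the $B$-power torsion, and for $e=1,2$ it sends $B^i\eta^e$ to the generator of $\pi_{8i+e}\KO$ \cite{Laures}, \cite[Ch.~9]{BR}. These generators span the Hurewicz image of $\KO$ in positive degrees \cite{Adams}. So modulo $B$-power torsion, the image of $h$ in positive degrees is spanned by the $B^i\eta^e$. It remains to show that $h$ vanishes in degree $n=24k+3$ for $k\ge1$.

The group $\pi_nL_1S=\pi_nL_{K(1)}S$ is generated by an element of $\pi_n^s$ of Adams filtration $12k+1$ \cite{DM89}. Nonzero elements of $\pi_n\tmf$ have filtration at most $4k+3$ \cite[Ch.~9]{BR}, so $h$ kills this element. We may therefore restrict attention to $y\in\pi_n^s$ which vanish in $L_1S$. By the height one telescope theorem \cite{Mahowald}, such a $y$ factors through a finite spectrum of type $\ge2$. Hence $h(y)$ lifts to $\Gamma_{(2,B)}\tmf$, and Theorem~\ref{thm:BR}(1) gives $h(y)\in\Theta_n=0$.
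\end{proof}

\section{Lifting the remaining generators}\label{sec:lift}

Call $y\in\Theta_{<192}$ \emph{periodically spherical} if $M^ky$ is spherical for all $k\ge0$. These elements form a $\pi_*^s$-submodule. We treat in turn the three groups of degrees in Theorem~\ref{thm:BR}(3). The first is immediate from Proposition~\ref{prop:seeds} and Corollary~\ref{cor:periodic}.

\begin{lem}\label{lem:first}
The groups $\Theta_n$ for $n=8,14,20,32,39,45$ are periodically spherical.
\end{lem}

For the others we use the pairing. Let $\td z_m\in\pi_{*,*}\bt$ be a lift of $z_m$ which reduces to the class in Table~\ref{tab:z}. If $\Theta_n$ is cyclic, then a class $x\in\pi_{n,*}\Gamma\bt$ maps to a generator exactly when $\lambda(x\td z_{170-n})\ne0$. By Corollary~\ref{cor:16} we have $\pi_{170,32}\Gamma\bt=0$, so reduction modulo $\tau$ is an injection
\begin{equation}\label{eq:top}
\pi_{170,31}\Gamma\bt\hookrightarrow\FF_2\{w_2^3\omega\}.
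\end{equation}

\subsection*{Multiplication by $\Delta^4$}

\begin{lem}\label{lem:second}
The groups $\Theta_{n+96}$ for $n=8,14,21,32,39$ are periodically spherical.
\end{lem}

\begin{proof}
Let $x_n$ have bidegree $(n,s)$ and weight $b$. We first lift the image of $m_2x_n$ from $\Gamma\bt/\tau^2$ to $\Gamma\bt$. The obstruction is $\theta_2x_n\in\pi_{n+95,s+19}\Gamma\bt$. By Lemma~\ref{lem:duality}, the $E_2$-term in this stem and in filtrations $\ge s+19$ is dual to the part of $\HH[w_2^{-1}]$ in stem $27-n$ modulo $48$ and weights $\le-3-b$. The five stems and bounds are
$$ (19,\le5),\quad(13,\le11),\quad(6,\le6),\quad(43,\le11),\quad(36,\le6). $$
Table~\ref{tab:H} offers only $h_2^2$, for $n=21$, dual to filtration $s+19$. The reduction $\beta g^4x_{21}$ of the obstruction pairs trivially with it, since $h_2g=0$. So by \eqref{eq:modtau} the obstruction vanishes, and we obtain $x'\in\pi_{n+96,s+16}\Gamma\bt$.

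The bidegrees $(n+95,s+19)$ are good. Their weights are $11,5,10,5,10$, and the two of weight $5$ have stems $13$ and $31$ modulo $48$. Proposition~\ref{prop:criterion}, with $r=2$, lifts $x'$ to $\Gamma R$. Its image in $\Theta_{n+96}$ is periodically spherical by Corollary~\ref{cor:periodic}.

By Table~\ref{tab:z}, the products $x'\td z_{74-n}$ and $x_n\td z_{170-n}$ both lie in $\pi_{170,31}\Gamma\bt$ and agree modulo $\tau$. They are equal by \eqref{eq:top}. Since $x_n$ maps to a generator, so does $x'$.
\end{proof}

\subsection*{Classes which lift directly}

\begin{lem}\label{lem:dual}
Suppose that $\td z_{170-n}$ has filtration $f$. Then there is a class $x\in\pi_{n,31-f}\Gamma\bt$ with $\lambda(x\td z_{170-n})\ne0$.
\end{lem}

\begin{proof}
Put $X=\Gamma\bt[M^{-1}]$. By Lemma~\ref{lem:duality}(3) and \eqref{eq:modtau}, $X$ and $\Gamma\bt$ have the same homotopy in nonnegative stems. The element $x_{14}\td z_{156}$ has nonzero image under $\lambda$. By \eqref{eq:top} it is the unique lift of $w_2^3\omega$, so $w_2^3\omega$ is a permanent cycle which is never hit.

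By Lemma~\ref{lem:duality}(1), multiplication into bidegree $(170,31)$ is a perfect pairing between $E_2(X)$ and $E_2(\bt[M^{-1}])$. Since that bidegree receives no differential, the Leibniz rule makes the differentials of the two spectral sequences adjoint. By induction the pairing is perfect on every page. The class detecting $z_{170-n}$ is nonzero on every page. Taking a page so late that differentials from $(n,31-f)$ land above the vanishing line, we find a permanent cycle whose product with this class is $w_2^3\omega$. Let $x$ be a lift of it. Then $x\td z_{170-n}=x_{14}\td z_{156}$ by \eqref{eq:top}.
\end{proof}

\begin{lem}\label{lem:third}
The groups $\Theta_n$ for $n=6,54,102,150,65,161,116,70$ are periodically spherical.
\end{lem}

\begin{proof}
Take $x$ from Lemma~\ref{lem:dual}, with $f$ given by Table~\ref{tab:z}. The obstruction to lifting $x$ to $\Gamma R$ lies in bidegree $(n-1,32-f)$:
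\begin{center}
\begin{tabular}{c|ccccc}
$n$ & $6+48i$ & $65$ & $161$ & $116$ & $70$\\ \hline
bidegree & $(5+48i,2+8i)$ & $(64,12)$ & $(160,28)$ & $(115,20)$ & $(69,12)$\\
stem mod $48$ & $5$ & $16$ & $16$ & $19$ & $21$\\
weight & $7$ & $8$ & $8$ & $5$ & $3$
\end{tabular}
\end{center}
These bidegrees and their translates by $(192k,32k)$ are all good, with the single exception of $(5,2)$. That exception concerns $\nu^2$, which is spherical. In all other cases Proposition~\ref{prop:criterion}, with $r=0$, lifts $M^kx$. So the image $y\in\Theta_n$ of $x$ is periodically spherical.

For $n\ne65$ the element $y$ is a generator. For $n=65$ it pairs nontrivially with $z_{105}$, which is killed by $\bar\kappa$. Hence $y\notin\bar\kappa\Theta_{45}$, and $\Theta_{65}$ is generated by $y$ and $\bar\kappa\Theta_{45}$. The latter is periodically spherical by Lemma~\ref{lem:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
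By Lemmas~\ref{lem:first}, \ref{lem:second}, and~\ref{lem:third} and Theorem~\ref{thm:BR}(3), all of $\Theta_{<192}$ is periodically spherical. By Theorem~\ref{thm:BR}(1), all of $\Theta$ is spherical. Proposition~\ref{prop:upper} finishes the proof.
\end{proof}

\begin{thebibliography}{BHHM20}

\bibitem[Ada66]{Adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966).

\bibitem[BGR22]{BGR} R.~Bruner, J.~Greenlees, and J.~Rognes, \emph{The local cohomology spectral sequence for topological modular forms}, Math. Z. \textbf{301} (2022).

\bibitem[BHHM08]{BHHM} M.~Behrens, M.~Hill, M.~J. Hopkins, and M.~Mahowald, \emph{On the existence of a $v_2^{32}$-self map on $M(1,4)$ at the prime $2$}, Homology Homotopy Appl. \textbf{10} (2008).

\bibitem[BHHM20]{BHHM2} M.~Behrens, M.~Hill, M.~J. Hopkins, and M.~Mahowald, \emph{Detecting exotic spheres in low dimensions using coker $J$}, J. Lond. Math. Soc. \textbf{101} (2020).

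\bibitem[BHS23]{BHS} R.~Burklund, J.~Hahn, and A.~Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. \textbf{231} (2023).

\bibitem[BMQ23]{BMQ} M.~Behrens, M.~Mahowald, and J.~D. Quigley, \emph{The $2$-primary Hurewicz image of tmf}, Geom. Topol. \textbf{27} (2023).

\bibitem[BR21]{BR} R.~Bruner and J.~Rognes, \emph{The Adams spectral sequence for topological modular forms}, Math. Surveys Monogr. 253, Amer. Math. Soc., 2021.

\bibitem[CD25]{CD} C.~Carrick and J.~M. Davies, \emph{On periodic families in the stable stems of height two}, arXiv:2506.20507.

\bibitem[Cha20]{Chang} K.~Chang, \emph{A $v_1$-banded vanishing line for the mod $2$ Moore spectrum}, arXiv:2009.02834.

\bibitem[DM89]{DM89} D.~M. Davis and M.~Mahowald, \emph{The image of the stable $J$-homomorphism}, Topology \textbf{28} (1989).

\bibitem[Gre95]{Greenlees} J.~P.~C. Greenlees, \emph{Commutative algebra in group cohomology}, J. Pure Appl. Algebra \textbf{98} (1995).

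\bibitem[Isa19]{Isaksen} D.~C. Isaksen, \emph{Stable stems}, Mem. Amer. Math. Soc. \textbf{262} (2019), with the accompanying classical Adams charts.

\bibitem[Lau04]{Laures} G.~Laures, \emph{$K(1)$-local topological modular forms}, Invent. Math. \textbf{157} (2004).

\bibitem[Mah81]{Mahowald} M.~Mahowald, \emph{$bo$-resolutions}, Pacific J. Math. \textbf{92} (1981).

\bibitem[Mat16]{Mathew} A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem[Mil92]{Miller} H.~Miller, \emph{Finite localizations}, Bol. Soc. Mat. Mexicana \textbf{37} (1992).

\bibitem[MR99]{MR} M.~Mahowald and C.~Rezk, \emph{Brown--Comenetz duality and the Adams spectral sequence}, Amer. J. Math. \textbf{121} (1999).

\bibitem[Pha19]{Pham} V.-C. Pham, \emph{On the tmf-Hurewicz image of $A_1$}, arXiv:1912.06892.

\bibitem[Pst23]{Pstragowski} P.~Pstr\c{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. \textbf{232} (2023).

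\bibitem[Shi19]{Shick} P.~Shick, \emph{On a conjecture of Mahowald on the cohomology of finite sub-Hopf algebras of the Steenrod algebra}, arXiv:1905.02625.

\bibitem[Tan70]{Tangora} M.~C. Tangora, \emph{On the cohomology of the Steenrod algebra}, Math. Z. \textbf{116} (1970).

\end{thebibliography}

\end{document}
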